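\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{tcolorbox}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}
\newtcolorbox{cond}{colback=green!5,colframe=green!40!black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A law of the single logarithm for point processes of positive entropy, with applications to determinantal processes, Gaussian zeros and Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

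\begin{abstract}
Let $N(r)$ be the number of points of a stationary point process on $\R^d$, $d\geq 2$, in the ball of radius $r$, and let $\Var N(r)\sim\sigma^2r^{d-1}$. We prove that if the process has a trivial tail or, more generally, completely positive entropy, then almost surely the upper limit of $(N(r)-\E N(r))/(2r^{d-1}\log r)^{1/2}$ is at least $\sigma$. No rate of mixing and no moment beyond the second is assumed. For an ergodic process of positive entropy the same holds with the variance conditioned on the Pinsker $\sigma$-field, and fluctuations of smaller order than $(r^{d-1}\log r)^{1/2}$ force zero entropy. We prove the matching upper bound for all stationary determinantal processes with a Hermitian kernel and surface-order variance, and for hyperuniform quasi-local functions of independent variables, including the zeros of the Gaussian entire function. The lower bound also applies to Coulomb gases at every positive temperature.
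\end{abstract}

\noindent Key words: determinantal point process; entropy; Gaussian entire function; hyperuniformity; law of the single logarithm

\noindent 2020 Mathematics Subject Classification: Primary: 60F15, 60G55. Secondary: 37A35, 11K38

\section{Main results}

This article is concerned with the almost sure (a.s.) size of the fluctuations of the number $N(r)$ of points of a stationary point process in a ball of growing radius $r$. For the infinite Ginibre process, Buraczewski, Iksanov and Kotelnikova (Theorem 3.1 in \cite{BIK}) proved a law of the single logarithm (LSL):
\begin{equation}\label{eq:BIK}
\limsup_{r\to\infty}\frac{N(r)-r^2}{(2r\log r)^{1/2}}=\pi^{-1/4}\quad\text{a.s.}
\end{equation}
Their proof rests on the independence of the moduli of the Ginibre points, a feature that few processes share. We show that the LSL does not depend on this feature. Its lower half, which is classically derived from independence, follows with the exact constant from the order of the variance and a qualitative assumption on entropy.

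Throughout, $d\geq 2$ and $\Xi$ is a stationary point process on $\R^d$ of intensity $\rho\in(0,\infty)$. It is realized on the space $(\Omega,\F,\P)$ of locally finite configurations, with the shifts $T_x\omega:=\omega(\cdot+x)$. Let $B_r$ be the open ball of radius $r$ centered at $0$. We write $|\cdot|$ for the Euclidean norm, volume or cardinality, $\|\cdot\|_2$ for the norm of $L^2(\P)$ and $\Xi(f)$ for $\int f\dd\Xi$. Put
$$N(r):=\Xi(B_r),\qquad N^\ast(r):=N(r)-\rho|B_r|,\qquad \varphi(r):=(2r^{d-1}\log r)^{1/2}.$$

\begin{cond}
(A1) $\Xi$ is ergodic and $\E (N(1))^2<\infty$.
\end{cond}

Let $\hat f(\lambda):=\int\ee^{-\ii\lambda\cdot x}f(x)\dd x$. The Bartlett spectral measure $S$ is defined by $\Var\Xi(f)=\int|\hat f|^2\dd S$. It is translation bounded, see Section 8.2 in \cite{DVJ}. With $c_d:=(2\pi)^d/\pi$, the standard estimates for Bessel functions give
\begin{align}
r^{-(d-1)/2}|\hat\1_{B_r}(\lambda)|&\leq C\min(r,|\lambda|^{-1})^{(d+1)/2},\label{eq:bes1}\\
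r^{-(d-1)/2}\hat\1_{B_r}(\lambda)&=(2c_d)^{1/2}|\lambda|^{-(d+1)/2}\cos\big(r|\lambda|-\tfrac{(d+1)\pi}{4}\big)+o(1),\label{eq:bes2}
\end{align}
the latter for each $\lambda\neq0$ as $r\to\infty$. Put $\sigma^2:=c_d\int|\lambda|^{-d-1}S(\dd\lambda)\in(0,\infty]$.

\begin{cond}
(A2) $\Var N(r)=O(r^{d-1})$ as $r\to\infty$.
\end{cond}

\noindent This condition is known as the area law, or class I hyperuniformity. It is equivalent to $\sigma<\infty$: use \eqref{eq:bes1} in one direction, and \eqref{eq:bes2}, averaging over $r$ and Fatou's lemma in the other. If, in addition, $S$ is absolutely continuous, then $\Var N(r)\sim\sigma^2r^{d-1}$ by the Riemann-Lebesgue lemma.

For a random variable $\alpha$ with finitely many values and a bounded set $E$, put $\alpha_z:=\alpha\circ T_z$ and $\alpha_E:=(\alpha_z)_{z\in E\cap\Z^d}$. Let $h(\alpha):=\inf_{L\in\mathbb{N}}L^{-d}H(\alpha_{[0,L)^d})$, where $H$ is the Shannon entropy. The infimum is also a limit.

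\begin{cond}
(A3) $\Xi$ has positive entropy, that is, $h(\alpha)>0$ for some $\alpha$.
\end{cond}

\noindent The variables with $h(\alpha)=0$ are exactly those measurable with respect to a certain $\sigma$-field $\Pi$, the Pinsker $\sigma$-field. It is invariant under all $T_x$, $x\in\R^d$, and does not depend on the unit of length, see \cite{Conze,OW}. If $\Pi$ is trivial, $\Xi$ is said to have completely positive entropy. This is so whenever the tail $\sigma$-field $\bigcap_r\sigma(\Xi|_{\R^d\setminus B_r})$ is trivial, see Lemma \ref{lem:um}.

Conditioning on $\Pi$ commutes with the shifts. Hence, $\E\Var(\Xi(f)|\Pi)=\int|\hat f|^2\dd S_\ast$ for a measure $S_\ast\leq S$. Put
$$\sigma_\ast^2:=c_d\int|\lambda|^{-d-1}S_\ast(\dd\lambda).$$
Condition (A3) says that $\Pi\neq\F$ and is therefore equivalent to $\sigma_\ast>0$. If $\Pi$ is trivial, then $\sigma_\ast=\sigma$.

Here is the main result of the article.

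\begin{thm}\label{thm:main}
Suppose (A1)-(A3). Then, for either choice of the sign,
\begin{equation}\label{eq:main}
\limsup_{r\to\infty}\frac{\pm N^\ast(r)}{(2r^{d-1}\log r)^{1/2}}\geq\sigma_\ast>0\quad\text{{\rm a.s.}}
\end{equation}
Moreover, for each $b\in(0,1)$ and each $s<\sigma_\ast$,
\begin{equation}\label{eq:window}
\lim_{R\to\infty}\P\Big\{\sup_{R\leq r\leq R+R^b}\frac{\pm N^\ast(r)}{\varphi(r)}>sb^{1/2}\Big\}=1.
\end{equation}
\end{thm}

At the price of a constant factor, the area law can be dropped.

\begin{thm}\label{thm:all}
Suppose (A1) and (A3), so that $\sigma_\ast\in(0,\infty]$. Then, for each $s<2^{-d}\sigma_\ast$,
$$\lim_{R\to\infty}\P\Big\{\sup_{R\leq r\leq 2R}\frac{|N^\ast(r)|}{\varphi(r)}>s\Big\}=1.$$
In particular, $\limsup_{r\to\infty}|N^\ast(r)|/\varphi(r)\geq2^{-d}\sigma_\ast>0$ a.s.
\end{thm}

\begin{rem}
Both theorems fail for $d=1$. Put one uniform point in each cell of a randomly shifted lattice, independently. Then (A1)-(A3) hold and $|N^\ast(r)|\leq2$.
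\end{rem}

For the upper half of the LSL we need one of two further assumptions.

\begin{cond}
(B1) $\Xi$ satisfies (A2) and is determinantal, with the kernel of a Hermitian, locally trace class, positive contraction of $L^2(\R^d)$.
\end{cond}

\begin{cond}
(B2) $\Var N(r)=o(r^d)$, and $N(1)$ has all moments. For some choice of the unit of length, $\Xi$ is a $\Z^d$-equivariant function of independent identically distributed variables $(\varepsilon_z)_{z\in\Z^d}$ and, for all $q>0$,
$$\sup_f\big\|\Xi(f)-\E\big(\Xi(f)\,\big|\,\varepsilon_z,\,|z|\leq t\big)\big\|_2=O(t^{-q}),\quad t\to\infty,$$
where $f$ ranges over the functions supported by $[-1,1]^d$ with $\|f\|_{C^2}\leq1$.
\end{cond}

\begin{thm}\label{thm:lsl}
Suppose either (B1) or (B2). Then (A1)-(A3) hold, $\sigma_\ast=\sigma$, $\Var N(r)\sim\sigma^2r^{d-1}$ and, for either choice of the sign,
$$\limsup_{r\to\infty}\frac{\pm(N(r)-\E N(r))}{(2\Var N(r)\log r)^{1/2}}=1\quad\text{{\rm a.s.}}$$
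Also, $\sup_{r\leq R}(\pm N^\ast(r))/\varphi(R)\to\sigma$ in probability as $R\to\infty$.
\end{thm}

Thus, the constant in \eqref{eq:main} cannot be improved. The three theorems are proved in Section \ref{sec:proofs}.

\section{A brief overview of related work}

Single logarithm normalizations go back at least to Lai's work \cite{Lai} on delayed sums. The closest predecessor of the present article is \cite{BIK}, where \eqref{eq:BIK} is deduced from a theorem on monotone sums of independent indicators. There, the lower bound comes from an exponential change of measure and the converse Borel-Cantelli lemma, applied to disjoint groups of indicators. We are not aware of an earlier LSL for the ball counts of any other stationary point process in dimension $d\geq2$. Functionals with volume-order variance typically obey a law of the iterated logarithm, see \cite{Krebs}. On the line, the maximal deviation of the ${\rm Sine}_\beta$ counting function was found in \cite{HP}.

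Surface-order fluctuations were studied for Coulomb systems in \cite{MY}, and the term hyperuniformity was introduced in \cite{TS}. Deviation probabilities for a single disk were obtained in \cite{FL} for rotation-invariant determinantal processes and in \cite{NSV} for Gaussian zeros.

In discrepancy theory, Beck \cite{Beck87} showed that no point set avoids deviations of order $r^{(d-1)/2}$ in balls, whereas his random constructions \cite{Beck84} lose a factor $(\log r)^{1/2}$. The same factor appears in the upper bounds for determinantal processes on compact spaces \cite{AZ,BEG}. Theorem \ref{thm:all} shows that an ergodic process can avoid it only if its entropy vanishes.

Qualitative assumptions are known to yield central limit theorems for Fourier transforms at almost every frequency. See \cite{PW} for regular sequences and Theorem 1.1 in \cite{Bj} for point processes of completely positive entropy. Such results say nothing about events of probability close to $1/r$, which govern the LSL.

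We borrow several classical tools: martingale approximation in the spirit of Gordin \cite{Gordin}, Riesz products as used in discrepancy theory by Hal\'asz \cite{Halasz}, and the uniform mixing theorem of Rudolph and Weiss \cite{RW} in the relative form due to Danilenko \cite{Dan}. What seems to be new is the way the measure is changed. We do this for about $R^{d+b}$ balls at once, in a filtration that knows from the outset at which centers the desired inequality fails.

\section{An application to determinantal point processes}

Let $\Xi$ be a stationary determinantal process with a kernel $K$ as in (B1), but do not assume (A2). By stationarity, $|K(x,y)|^2=k(x-y)$ almost everywhere for some function $k$, and $\int k\leq\rho$. Equality holds for projection kernels. Let $\omega_{d-1}$ be the volume of the unit ball of $\R^{d-1}$.

\begin{thm}\label{thm:dpp}
If $\int k=\rho$ and $\int|z|k(z)\dd z<\infty$, then
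$$\limsup_{r\to\infty}\frac{\pm N^\ast(r)}{(2r^{d-1}\log r)^{1/2}}=\Big(\omega_{d-1}\int|z|k(z)\dd z\Big)^{1/2}\quad\text{{\rm a.s.}}$$
In all other cases $\limsup_{r\to\infty}|N^\ast(r)|/\varphi(r)=\infty$ a.s.
\end{thm}

For $d=2$ and $k(z)=\pi^{-2}\ee^{-|z|^2}$ we recover \eqref{eq:BIK}. Since no rotational symmetry is required, a linear change of variables also gives the LSL for the Ginibre process in the dilates of an ellipse. The proof is in Section \ref{sec:appl}.

\section{An application to the zeros of the Gaussian entire function}

Let $\zeta_0,\zeta_1,\ldots$ be independent standard complex Gaussian variables. The zeros of $\Psi(z):=\sum_{k\geq0}\zeta_kz^k/(k!)^{1/2}$ form a stationary point process of intensity $1/\pi$, which is not determinantal, see \cite{HKPV}. It is known \cite{FH} that
\begin{equation}\label{eq:FH}
\Var N(r)\sim\frac{\zeta(3/2)}{4\pi^{1/2}}\,r,\quad r\to\infty,
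\end{equation}
where $\zeta(\cdot)$ is the Riemann zeta function.

\begin{thm}\label{thm:gef}
The number $N(r)$ of zeros of $\Psi$ in the disk of radius $r$ satisfies
$$\limsup_{r\to\infty}\frac{\pm(N(r)-r^2)}{(r\log r)^{1/2}}=\Big(\frac{\zeta(3/2)}{2\pi^{1/2}}\Big)^{1/2}\quad\text{{\rm a.s.}}$$
\end{thm}

We obtain this in Section \ref{sec:appl} by checking (B2).

\section{An application to Coulomb gases and to deterministic sets}

The specific relative entropy of $\Xi$ is the limit of $L^{-d}$ times the Kullback-Leibler divergence of the law of $\Xi|_{[0,L)^d}$ from that of the unit Poisson process. Lebl\'e and Serfaty \cite{LS} showed that the averaged microscopic behavior of Coulomb and Riesz gases at any inverse temperature $\beta\in(0,\infty)$ is described by the minimizers of a free energy. This functional is the specific relative entropy plus a multiple of a renormalized energy, and finiteness of that energy ensures $\E(N(1))^2<\infty$ (Section 3 in \cite{LS}). Hence, the next result covers every ergodic process of finite free energy, in every dimension $d\geq2$ and whether or not the gas crystallizes.

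\begin{thm}\label{thm:coulomb}
Suppose (A1) and let the specific relative entropy of $\Xi$ be finite. Then (A3) holds. In particular, there is a constant $c>0$ such that $\limsup_{r\to\infty}|N^\ast(r)|/\varphi(r)\geq c$ a.s.
\end{thm}

\begin{rem}
We do not prove a matching upper bound for Coulomb gases other than the Ginibre process, nor do we claim one under (A1)-(A3) alone.
\end{rem}

The hull of a uniformly discrete set $\mathcal{P}\subset\R^d$ is the closure of the set of its translates in the vague topology. It is compact.

\begin{thm}\label{thm:sets}
If the action of $\Z^d$ on the hull of $\mathcal{P}$ has positive topological entropy, then, for each $\rho'\geq0$,
$$\liminf_{R\to\infty}\frac{1}{\varphi(R)}\sup_{x\in\R^d,\ r\leq R}\big|\,|\mathcal{P}\cap(x+B_r)|-\rho'|B_r|\,\big|>0.$$
\end{thm}

The assumption holds, for instance, if $\mathcal{P}\subset\Z^d$ exhibits at least $\exp(cL^d)$ different patterns in cubes of side $L$, for some $c>0$ and all $L$. Our method says nothing about sets of zero entropy. Both theorems are proved in Section \ref{sec:appl}.

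\section{Proofs of the main results}\label{sec:proofs}

\subsection{Auxiliary results}

The norm and the inner product of $L^2(\R^d)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For operators, $\|\cdot\|$ and $\|\cdot\|_\HS$ are the operator and Hilbert-Schmidt norms, and $(u\otimes v)f:=\langle v,f\rangle u$. A stationary field is a family $Y(y)=Y(0)\circ T_y$, $y\in\R^d$, with a real $Y(0)\in L^2(\P)$.

An eigenvalue is a vector $\lambda$ such that $f\circ T_y=\ee^{\ii\lambda\cdot y}f$ for all $y$ and some nonzero $f\in L^2(\P)$. There are at most countably many eigenvalues. Hence, a change of the unit of length ensures that
\begin{equation}\label{eq:eig}
\text{no nonzero eigenvalue belongs to }2\pi\mathbb{Q}^d.
\end{equation}
Under (A1) and \eqref{eq:eig}, the spectral measure of a centered stationary field does not charge $2\pi\mathbb{Q}^d$, and the action of $\Z^d$ is ergodic.

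\begin{lemma}\label{lem:um}
Consider the following property: for each finite-valued $\alpha$ and each $\delta>0$ there is $M\in\mathbb{N}$ such that, for all finite subsets $E$ of a coset of $M\Z^d$,
\begin{equation}\label{eq:um}
H(\alpha_E|\Pi)\geq|E|\,(H(\alpha|\Pi)-\delta).
\end{equation}

\noindent (a) The property holds under (A1), (A3) and \eqref{eq:eig}.

\noindent (b) If $\Xi$ has a trivial tail or is a $\Z^d$-equivariant function of independent identically distributed variables, then $\Pi$ is trivial and the property holds.
\end{lemma}
\begin{proof}
(a) The action of $\Z^d$ is ergodic. It is also free: otherwise some $T_z$, $z\neq0$, would be the identity a.s., and the entropy would vanish. Every action has completely positive entropy relative to its Pinsker $\sigma$-field. By Theorem 0.1 in \cite{Dan}, which extends the main result of \cite{RW}, a free ergodic action of a countable amenable group that has completely positive entropy relative to an invariant $\sigma$-field is uniformly mixing relative to it. This means that \eqref{eq:um} holds whenever the differences of distinct elements of $E$ avoid a finite set depending on $\alpha$ and $\delta$.

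\noindent (b) We first prove \eqref{eq:um} without conditioning. Let the tail be trivial and let $\alpha$ depend on a bounded region only. By reverse martingale convergence, $H(\alpha\,|\,\Xi|_{\R^d\setminus B_t})\to H(\alpha)$ as $t\to\infty$, and the chain rule gives the claim. In the other case, if $\alpha$ depends on finitely many of the underlying variables, then the $\alpha_z$, $z\in E$, are independent for large $M$. In both cases a general $\alpha$ is approximated by a local $\alpha'$ with $H(\alpha|\alpha')+H(\alpha'|\alpha)$ arbitrarily small, and $H(\alpha_E)\geq H(\alpha'_E)-|E|H(\alpha'|\alpha)$.

It follows that $h(\alpha)\geq M^{-d}(H(\alpha)-\delta)$. Thus, $h(\alpha)>0$ for each nonconstant $\alpha$, and $\Pi$ is trivial.
\end{proof}

Next, we construct the kernels that will replace the indicators of balls. Put $\gamma:=(d+1)/4$ and $\mu:=\sum_{k\geq0}(-1)^k\binom{\gamma}{k}\mathcal{N}_k$, where $\mathcal{N}_k$ is the centered Gaussian law with covariance $2k\,{\rm Id}$. This is a finite radial signed measure of total mass $0$, and
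$$\hat\mu(\lambda)=(1-\ee^{-|\lambda|^2})^\gamma\asymp\min(1,|\lambda|)^{(d+1)/2}.$$
Since $|\binom{\gamma}{k}|\leq Ck^{-1-\gamma}$, we have, with a standard Gaussian vector $\xi$ and $t>0$,
\begin{equation}\label{eq:mu}
|\mu|(\R^d\setminus B_t)\leq C\,\E\sum_{k\geq t^2/(2|\xi|^2)}k^{-1-\gamma}\leq Ct^{-(d+1)/2}.
\end{equation}
For $r\geq1$, let $\mu_r$ be the restriction of $\mu$ to $B_r$, and put
$$u_r:=r^{-(d-1)/2}\mu_r*\1_{B_r},\qquad u_{x,r}:=u_r(\cdot-x).$$

\begin{lemma}\label{lem:u}
The function $u_r$ vanishes outside $B_{2r}$, and
\begin{align}
|u_r(y)|&\leq Cr^{-(d-1)/2}(1+||y|-r|)^{-3/2},\label{eq:u1}\\
|\hat u_r(\lambda)|&\leq C\min(1,|\lambda|^{-(d+1)/2}),\label{eq:u2}\\
\hat u_r(\lambda)&=(2c_d)^{1/2}\hat\mu(\lambda)|\lambda|^{-(d+1)/2}\cos\big(r|\lambda|-\tfrac{(d+1)\pi}{4}\big)+o(1).\label{eq:u3}
\end{align}
The last relation holds as $r\to\infty$, for each $\lambda\neq0$ and also in $L^2(\R^d)$.
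\end{lemma}
\begin{proof}
We have $\mu_r*\1_{B_r}(y)=\mu(B_r\cap(y+B_r))$. The set on the right either contains the ball $B_{||y|-r|}$ or is disjoint from it. As $\mu(\R^d)=0$, \eqref{eq:mu} gives \eqref{eq:u1}. Further, $|\hat\mu_r-\hat\mu|\leq Cr^{-(d+1)/2}$ by \eqref{eq:mu}. Hence, \eqref{eq:u2} and \eqref{eq:u3} follow from \eqref{eq:bes1}, \eqref{eq:bes2} and dominated convergence.
\end{proof}

By \eqref{eq:u2} and Plancherel's theorem,
\begin{equation}\label{eq:frame}
\|u_r\|\leq C\quad\text{and}\quad\int\langle u_{x,r},f\rangle^2\dd x\leq C\|f\|^2,\quad f\in L^2(\R^d).
\end{equation}

\begin{lemma}\label{lem:overlap}
Put $\bar u_{x,r}(y):=R^{-(d-1)/2}(1+||y-x|-r|)^{-3/2}$. For $x,x'\in[0,R]^d$, $r,r'\in[R,2R]$ and $\Lambda\subset[-6R,6R]^d$,
$$\int_\Lambda\bar u_{x,r}\bar u_{x,r'}\leq C(1+|r-r'|)^{-3/2},\qquad\int_\Lambda\bar u_{x,r}\bar u_{x',r'}\leq C|x-x'|^{-1/2}.$$
If $\Lambda$ lies between two parallel hyperplanes at distance $\delta R$, then $\int_\Lambda\bar u_{x,r}^2\leq C\delta^{1/2}$.
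\end{lemma}
\begin{proof}
Use polar coordinates $y=x+t\omega$, in which $t\leq CR$. The first bound is then immediate. For a unit vector $e$, the set of $\omega$ for which $\omega\cdot e$ lies in an interval of length $l$ has surface measure at most $Cl^{1/2}$. Since $|y-x'|^2=t^2+|x-x'|^2+2t\omega\cdot(x-x')$, confining $|y-x'|$ to a unit interval gives such a set with $l=CR/(t|x-x'|)$. Summing over the unit intervals and using $t^{d-1}(R/t)^{1/2}\leq CR^{d-1}$ we obtain the second bound. For the third, take $l=\delta R/t$.
\end{proof}

Given $L\in\mathbb{N}$, we call the cubes $Lz+[0,L)^d$, $z\in\Z^d$, blocks, and put
$$Q_{x,r}[f]:=\sum_{\Delta\text{ a block}}\langle u_{x,r},f\1_\Delta\rangle^2.$$
Then $Q_{x,r}^{1/2}$ is a seminorm, and $\int Q_{x,r}[f]\dd x\leq C\|f\|^2$ by \eqref{eq:frame}, with $C$ independent of $L$.

\begin{lemma}\label{lem:erg}
Suppose (A1) and \eqref{eq:eig}. For each $L$ and each bounded stationary field $Y$, $\lim_{r\to\infty}\sup_x\Var Q_{x,r}[Y]=0$.
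\end{lemma}
\begin{proof}
We first show that, for $e\in\R^d$ and $\lambda\neq0$,
\begin{equation}\label{eq:RL}
\lim_{r\to\infty}\int u_r(y)u_r(y+e)\ee^{\ii\lambda\cdot y}\dd y=0.
\end{equation}
By Plancherel's theorem and \eqref{eq:u3}, the integral is, up to $o(1)$, a sum of four terms $\int f(\zeta)\exp(\pm\ii r(|\zeta|\pm|\zeta+\lambda|))\dd\zeta$ with $f\in L^1(\R^d)$ independent of $r$. The gradients of the phases do not vanish off the line $\R\lambda$, which is a null set because $d\geq2$. Hence, the images of $f(\zeta)\dd\zeta$ under the phases are absolutely continuous, and the Riemann-Lebesgue lemma gives \eqref{eq:RL}.

Let $\chi_e(y)$ be the indicator that $y$ and $y+e$ lie in the same block, and put
$$\Phi_{x,r,e}(\lambda):=\int u_{x,r}(y)u_{x,r}(y+e)\chi_e(y)\ee^{\ii\lambda\cdot y}\dd y.$$
Then $|\Phi_{x,r,e}|\leq C$. The function $\chi_e$ is $L\Z^d$-periodic and Riemann integrable, so that $\chi^-\leq\chi_e\leq\chi^+$ for trigonometric polynomials whose means differ by an arbitrarily small $\delta$. Replacing $\chi_e$ with $\chi^-$ changes $\Phi_{x,r,e}$ by at most
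$$\int\big((u_{x,r}(y))^2+(u_{x,r}(y+e))^2\big)(\chi^+-\chi^-)(y)\dd y\leq C\delta+o(1),$$
uniformly in $x$, by \eqref{eq:RL}. Another application of \eqref{eq:RL} shows that $\sup_x|\Phi_{x,r,e}(\lambda)|\to0$ for $\lambda\notin2\pi\mathbb{Q}^d$.

Let $\nu_e$ be the spectral measure of the field $y\mapsto Y(y)Y(y+e)-\E (Y(0)Y(e))$. By Minkowski's inequality,
$$(\Var Q_{x,r}[Y])^{1/2}\leq\int_{(-L,L)^d}\Big(\int|\Phi_{x,r,e}|^2\dd\nu_e\Big)^{1/2}\dd e.$$
The measures $\nu_e$ have bounded masses and do not charge $2\pi\mathbb{Q}^d$. Dominated convergence completes the proof.
\end{proof}

\begin{lemma}\label{lem:op}
Let $0\leq A_1\leq A_2$ and $\bar A\geq0$ be Hilbert-Schmidt operators, and let $f_1,f_2,\ldots$ be orthogonal vectors. Then
$$\sum_k\|A_1f_k\|^2\leq2\|\bar A\|^2\sum_k\|f_k\|^2+2\|A_2-\bar A\|_\HS^2\sup_k\|f_k\|^2.$$
\end{lemma}
\begin{proof}
We have $A_1\leq\|\bar A\|+|A_2-\bar A|$. By the min-max principle, the $j$th eigenvalue of $A_1$ exceeds $\|\bar A\|$ by at most the $j$th eigenvalue of $|A_2-\bar A|$. Thus, $A_1$ is the sum of $\min(A_1,\|\bar A\|)$ and an operator whose Hilbert-Schmidt norm is at most $\|A_2-\bar A\|_\HS$.
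\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}

Both theorems will be derived from the following result on random fields.

\begin{prop}\label{prop:lower}
Suppose (A1), (A3) and \eqref{eq:eig}. Let $X$ be a centered stationary field whose spectral measure $\nu$ satisfies $\int|\lambda|^{-d-1}\nu(\dd\lambda)<\infty$, and let $\nu_\ast$ be the spectral measure of $X-\E(X|\Pi)$. If $b\in(0,1)$, $s>0$ and $s^2<c_d\int|\lambda|^{-d-1}\nu_\ast(\dd\lambda)$, then
$$\lim_{R\to\infty}\P\Big\{\sup_{R\leq r\leq R+R^b}\frac{1}{\varphi(r)}\int_{B_r}X(y)\dd y>sb^{1/2}\Big\}=1.$$
\end{prop}

The plan is as follows. We take slightly fewer than $R^d$ centers and record at which of them the supremum is too small. This record has entropy $o(R^d)$, so that revealing it does not spoil a martingale approximation of the field. For each ball we then tilt the measure so as to make its martingale large. The approximation is good only in $L^2$ and without any rate, which is of no use under a single tilt. However, the tilts are almost uncorrelated, and $L^2$ control suffices after averaging over all balls.

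\begin{proof}
{\sc Step 1. Reduction.} Since $\int\hat\mu^{-2}\dd\nu<\infty$, the spectral theorem provides a centered stationary field $F$ with $X=\mu*F$. The field $F_\ast:=F-\E(F|\Pi)$ has spectral measure $\hat\mu^{-2}\nu_\ast$. For all $r\in[R,2R]$,
$$\Big|r^{-(d-1)/2}\int_{B_r}X-\langle u_r,F\rangle\Big|\leq R^{-(d-1)/2}\int_{B_{2R}}\int_{|e|\geq R}|F(y-e)|\,|\mu|(\dd e)\dd y.$$
By \eqref{eq:mu}, the expectation of the right-hand side is bounded in $R$. Thus, we may work with $\langle u_r,F\rangle$.

By \eqref{eq:u2} and \eqref{eq:u3}, the function $r\mapsto\E\langle u_r,F_\ast\rangle^2$ is bounded, and its mean over $[R,R+R^b]$ tends to $c_d\int|\lambda|^{-d-1}\dd\nu_\ast>s^2$. Put
$$\ell:=(\log R)^8,\qquad J:=\lceil(\log R)^2\rceil.$$
For large $R$, there is an $\ell$-separated set $\mathcal{R}\subset[R,R+R^b]$ with $|\mathcal{R}|=R^{b-o(1)}$ and
\begin{equation}\label{eq:radii}
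\E\langle u_r,F_\ast\rangle^2\geq s^2,\quad r\in\mathcal{R}.
\end{equation}
Fix $a\in(0,b)$ and $\epsilon\in(0,1)$, and put $\theta:=(2a\log R)^{1/2}/s$. Since $s$, $a$ and $\epsilon$ are arbitrary within their ranges, it is enough to prove that
\begin{equation}\label{eq:p}
p:=\P\Big\{\max_{r\in\mathcal{R}}\,\langle u_r,F\rangle\leq(1-\epsilon)\theta s^2\Big\}\to0,\quad R\to\infty.
\end{equation}

Fix $\eta\in(0,1)$. From now on, constants denoted by $C$ depend neither on $R$ nor on $\eta$, whereas those denoted by $C'$ may depend on $\eta$. All $o(1)$ terms refer to $R\to\infty$ with $\eta$ fixed, and $R$ is large.

\smallskip
\noindent{\sc Step 2. A martingale approximation that tolerates side information.} Choose $K\geq1$, a stationary field $Y$ bounded by $K$, and a random function $\alpha:[0,1)^d\to[-K,K]$ with finitely many possible realizations, such that
$$\E(F_\ast(0)-Y(0))^2\leq\eta^2,\qquad\E\int_{[0,1)^d}(F_\ast-\alpha)^2\leq\eta^2.$$
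Put $\bar F(z+y):=\alpha_z(y)$ for $z\in\Z^d$ and $y\in[0,1)^d$. Let $\delta:=\eta^2/K^2$ and take $M$ from \eqref{eq:um}. Put $h_L:=L^{-d}H(\alpha_{[0,L)^d}|\Pi)$ and fix $L$ with $h_L\leq\inf_lh_l+\delta M^{-d}$.

Let $\Lambda:=[-R',R')^d$, where $R'\leq6R$ is the least multiple of $LJ$ exceeding $5R$. It contains the supports of all $u_{x,r}$ with $x\in[0,R]^d$ and $r\in\mathcal{R}$. Henceforth, all fields are restricted to $\Lambda$. List the blocks in $\Lambda$ lexicographically as $\Delta_1,\ldots,\Delta_n$. Cutting the first coordinate into $J$ equal parts divides $\Lambda$ into $J$ slabs, each made of consecutive blocks.

Let $G$ be any finite-valued random variable with $H(G)\leq R^d/\ell$. Put
$$\F_0:=\Pi\vee\sigma(G),\quad\F_k:=\F_{k-1}\vee\sigma(\alpha_{\Delta_k}),\quad D_k:=\big(\bar F-\E(\bar F|\F_{k-1})\big)\1_{\Delta_k}$$
and $D:=\sum_kD_k$. The $D_k$ are martingale differences with disjoint supports, and $|D|\leq2K$. We claim that
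\begin{equation}\label{eq:approx}
\E\|F_\ast-D\|^2\leq C\eta^2R^d.
\end{equation}

For $E\subset\Delta_k\cap\Z^d$, put $I_k(E):=H(\alpha_E|\Pi)-H(\alpha_E|\F_{k-1})$. This conditional mutual information is nondecreasing in $E$. If $E$ lies in a coset of $M\Z^d$, then \eqref{eq:um} and subadditivity of $H(\cdot|\F_{k-1})$ give $\sum_{z\in E}I_k(\{z\})\leq\delta|E|+I_k(E)$. Summing over the cosets and the blocks and using the chain rule we obtain
$$\sum_k\sum_{z\in\Delta_k\cap\Z^d}I_k(\{z\})\leq\delta|\Lambda|+M^d\big(h_L|\Lambda|-H(\alpha_\Lambda|\F_0)\big).$$
Here, $H(\alpha_\Lambda|\F_0)\geq H(\alpha_\Lambda|\Pi)-H(G)\geq|\Lambda|\inf_lh_l-R^d/\ell$. Hence, the double sum is at most $3\delta|\Lambda|$. By Pinsker's inequality, the mean squared $\ell^1$-distance between the conditional laws of $\alpha_z$ given $\F_{k-1}$ and given $\Pi$ is at most $2I_k(\{z\})$. Therefore,
$$\sum_k\E\int_{\Delta_k}\big(\E(\bar F|\F_{k-1})-\E(\bar F|\Pi)\big)^2\leq6K^2\delta|\Lambda|=6\eta^2|\Lambda|.$$
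Also, $\E\|\E(\bar F|\Pi)\|^2\leq\E\|\bar F-F_\ast\|^2\leq\eta^2|\Lambda|$, because $\E(F_\ast|\Pi)=0$. This proves \eqref{eq:approx}. As a consequence,
\begin{equation}\label{eq:approx2}
\E\|D\|^2\leq CR^d,\qquad\E\|D-Y\|^2\leq C\eta^2R^d.
\end{equation}

Put $q_{x,r}:=\E Q_{x,r}[Y]$ and take $G$ constant for a moment. Orthogonality of martingale differences gives $\E\langle u_{x,r},D\rangle^2=\E Q_{x,r}[D]$. Hence, by \eqref{eq:radii}, for $x\in[0,R]^d$ and $r\in\mathcal{R}$,
$$s\leq q_{x,r}^{1/2}+(\E Q_{x,r}[D-Y])^{1/2}+\|\langle u_{x,r},F_\ast-D\rangle\|_2.$$
Together with \eqref{eq:frame}, \eqref{eq:approx} and \eqref{eq:approx2} this yields
\begin{equation}\label{eq:qint}
\int_{[0,R]^d}(s-q_{x,r}^{1/2})_+^2\,\dd x\leq C\eta^2R^d,\quad r\in\mathcal{R}.
\end{equation}

\smallskip
\noindent{\sc Step 3. The centers.} Pick, independently, one uniform point in each of the cubes $2\ell j+[0,\ell]^d$, $j\in\{0,\ldots,\lfloor R/(2\ell)\rfloor-1\}^d$. These points form an $\ell$-separated set $\mathcal{X}\subset[0,R]^d$, and the average of their densities is at most $CR^{-d}$. Put $I:=\mathcal{X}\times\mathcal{R}$, so that $|I|=R^{d+b-o(1)}$. For $i=(x,r)\in I$ we write $u_i$, $\bar u_i$, $Q_i$ and $q_i$, and $\Av$ denotes the arithmetic mean over $i\in I$.

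Let $A:=\Av u_i\otimes u_i$ and let $\bar A$ be its mean with respect to the choice of $\mathcal{X}$. By \eqref{eq:frame}, $\|\bar A\|\leq CR^{-d}$ and ${\rm tr}\,\bar A\leq C$. By independence of the points, \eqref{eq:u1} and Lemma \ref{lem:overlap}, the mean of $\|A-\bar A\|^2_\HS$ is at most $|\mathcal{X}|^{-1}|\mathcal{R}|^{-2}\sum_{r,r'\in\mathcal{R}}\langle u_r,u_{r'}\rangle^2\leq C/|I|$. By Markov's inequality and \eqref{eq:qint}, we can fix a nonrandom $\mathcal{X}$ for which
\begin{equation}\label{eq:centers}
\|A-\bar A\|_\HS^2\leq C/|I|,\qquad\Av(s-q_i^{1/2})_+\leq C\eta.
\end{equation}
Since $\|\bar A\|^2_\HS\leq\|\bar A\|\,{\rm tr}\,\bar A$, we also have $\|A\|_\HS^2\leq CR^{-d}$.

For $i=(x,r)$, let $g_i$ be the indicator of the event $\{\max_{r'\in\mathcal{R}}\langle u_{x,r'},F\rangle\leq(1-\epsilon)\theta s^2\}$. It depends on $x$ only, and $\E g_i=p$ by stationarity. From now on we use Step 2 with $G:=(g_i)_{i\in I}$. This is allowed because $H(G)\leq|\mathcal{X}|\log2\leq R^d/\ell$. Thus, all $g_i$ are $\F_0$-measurable.

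\smallskip
\noindent{\sc Step 4. The tilts.} Put $d_{i,k}:=\langle u_i,D_k\rangle$. Then $|d_{i,k}|\leq\beta_{i,k}:=2K\int_{\Delta_k}|u_i|$. The values of $\bar u_i$ on a block differ by a factor of at most $C'$, whence $\beta_{i,k}\beta_{j,k}\leq C'\int_{\Delta_k}\bar u_i\bar u_j$. By \eqref{eq:u1} and Lemma \ref{lem:overlap}, for $i\neq j$ and each slab,
\begin{equation}\label{eq:beta}
\begin{gathered}
\beta_{i,k}\leq C'R^{-1/2},\qquad\sum_k\beta_{i,k}^2\leq C',\\
\sum_k\beta_{i,k}\beta_{j,k}\leq C'\ell^{-1/2},\qquad\sum_{\Delta_k\subset\text{slab}}\beta_{i,k}^2\leq C'J^{-1/2}.
\end{gathered}
\end{equation}
Let $k^\circ$ be the number of blocks in the slabs preceding that of $\Delta_k$. Define $w_{i,0}:=1$,
$$e_{i,k}:=\1\{w_{i,k^\circ}\leq R^a\},\qquad w_{i,k}:=w_{i,k-1}(1+\theta e_{i,k}d_{i,k}),\qquad w_i:=w_{i,n}.$$
Each $(w_{i,k})_k$ is a positive martingale. It is stopped at the end of the first slab after which it exceeds $R^a$. In particular, if $e_{i,k}=0$ for some $k$, then $w_i>R^a$.

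The ratio $\E(w_{i,k}w_{j,k}|\F_{k-1})/(w_{i,k-1}w_{j,k-1})$ differs from $1$ by at most $\theta^2e_{i,k}\beta_{i,k}\beta_{j,k}$. For $i\neq j$, \eqref{eq:beta} therefore gives
\begin{equation}\label{eq:cov1}
\big|\E((w_i-1)(w_j-1)|\F_0)\big|\leq\kappa:=C'(\log R)^{-3}.
\end{equation}
Let $i=j$. Since $\theta^2J^{-1/2}\leq C$, the increment of $w_{i,\cdot}^2$ over the slab of $\Delta_k$ has conditional mean given $\F_{k^\circ}$ at most $C'e_{i,k}w_{i,k^\circ}^2\leq C'R^aw_{i,k^\circ}$. Hence,
\begin{equation}\label{eq:cov2}
\E((w_i-1)^2|\F_0)\leq C'JR^a.
\end{equation}

\smallskip
\noindent{\sc Step 5. The tilts hardly affect the error of approximation.} We prove that
\begin{equation}\label{eq:key}
\E\big\|\Av g_i(w_i-1)u_i\big\|^2\leq C\theta^2R^{-d}.
\end{equation}
It is essential here that $C$ does not depend on $\eta$.

Since $w_i-1=\theta\sum_ke_{i,k}w_{i,k-1}\langle u_i,D_k\rangle$, orthogonality of martingale differences shows that the left-hand side of \eqref{eq:key} equals $\theta^2\sum_k\E\|(U_k+V_k)D_k\|^2$, where
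$$U_k:=\Av g_ie_{i,k}w_{i,k^\circ}\,u_i\otimes u_i,\qquad V_k:=\Av g_i(w_{i,k-1}-w_{i,k^\circ})\,u_i\otimes u_i.$$
We use two observations. First, for $\F_0$-measurable bounded vectors $f_i$ in a Hilbert space and $k_1\leq k_2$, the martingale property gives
\begin{equation}\label{eq:mono}
\E\|\Av(w_{i,k_2}-w_{i,k_1})f_i\|^2\leq\E\|\Av(w_i-1)f_i\|^2.
\end{equation}
Second, the Hilbert-Schmidt inner product of $u_i\otimes u_i$ and $u_j\otimes u_j$ is $\langle u_i,u_j\rangle^2\geq0$. Hence, by \eqref{eq:cov1} and \eqref{eq:cov2}, for any $\F_0$-measurable $t_i\in[0,1]$,
\begin{equation}\label{eq:HS}
\E\|\Av t_i(w_i-1)\,u_i\otimes u_i\|_\HS^2\leq\kappa\|A\|_\HS^2+\frac{C'JR^a}{|I|}\leq\frac{C'R^{-d}}{(\log R)^3}.
\end{equation}
The last inequality uses $a<b$.

The operator $U_k$ is the same for all blocks of a slab, and $0\leq U_k\leq\Av w_{i,k^\circ}u_i\otimes u_i$. By \eqref{eq:centers}, \eqref{eq:mono} and \eqref{eq:HS}, the mean squared Hilbert-Schmidt distance from the last operator to $\bar A$ is at most $C'R^{-d}(\log R)^{-3}$. The $D_k$ are orthogonal in $L^2(\R^d)$ and $\|D_k\|\leq C'$. Applying Lemma \ref{lem:op} in each slab and then \eqref{eq:approx2} we obtain
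$$\sum_k\E\|U_kD_k\|^2\leq CR^{-2d}\,\E\|D\|^2+\frac{C'JR^{-d}}{(\log R)^3}\leq(C+o(1))R^{-d}.$$
Further, by \eqref{eq:mono},
$$\E\|V_kD_k\|^2\leq C'\,\E\|\Av g_i(w_i-1)\,u_i\otimes(u_i\1_{\Delta_k})\|_\HS^2.$$
The expectations on the right add up over $k$ to the left-hand side of \eqref{eq:HS} with $t_i=g_i$, which is $o(R^{-d})$. This proves \eqref{eq:key}. By \eqref{eq:approx}, \eqref{eq:key} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:error}
\big|\E\Av g_i(w_i-1)\langle u_i,F_\ast-D\rangle\big|\leq C\eta\theta.
\end{equation}

\smallskip
\noindent{\sc Step 6. The tilts do not reduce the quadratic variation.} The formula $\tilde\E Z_i:=\Av\E(w_iZ_i)$ defines the expectation for a probability measure on $I\times\Omega$. Put $Q_i':=\sum_ke_{i,k}d_{i,k}^2$. We prove that
\begin{equation}\label{eq:qv}
\tilde\E(s^2-Q_i')_+\leq C\eta+o(1).
\end{equation}

We first remove the stopping. Under the measure $w_i\dd\P$, the terms of $M_i:=\sum_ke_{i,k}d_{i,k}/(1+\theta e_{i,k}d_{i,k})$ are martingale differences, whence $\tilde\E M_i^2\leq C'$. The expansion $\log(1+x)=x/(1+x)+x^2/2+O(|x|^3)$ and \eqref{eq:beta} give
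$$\log w_i=\theta M_i+\theta^2Q_i'/2+o(1)$$
uniformly. If some $e_{i,k}$ vanishes, then $\log w_i>a\log R=\theta^2s^2/2$, so that $s^2-Q_i'\leq2|M_i|/\theta+o(1)$. Otherwise, $Q_i'=Q_i[D]$. Hence, it suffices to prove \eqref{eq:qv} with $Q_i[D]$ in place of $Q_i'$.

Next, we show that, for $m\in\{1,2\}$, nonrandom $|t_i|\leq C'$ and any random function $f$ with $|f|\leq3K$,
\begin{equation}\label{eq:transfer}
\E\Av(w_i-1)t_i(Q_i[f])^m=o(1).
\end{equation}
Let $\mathcal{Y}:=(\bigcup_k\Delta_k\times\Delta_k)^m$, so that $|\mathcal{Y}|\leq C'R^{md}$. We can write $t_i(Q_i[f])^m=\int_{\mathcal{Y}}a_if^{\otimes2m}$ with the nonrandom functions $a_i:=t_iu_i^{\otimes2m}$. By \eqref{eq:beta} and \eqref{eq:u1}, $\int_{\mathcal{Y}}|a_i|\leq C'$ and $\int_{\mathcal{Y}}a_i^2\leq C'R^{-m(d-1)}$. At each point of $\mathcal{Y}$, \eqref{eq:cov1} and \eqref{eq:cov2} give
$$\E|\Av(w_i-1)a_i|\leq\kappa^{1/2}\Av|a_i|+\big(C'JR^a|I|^{-1}\Av a_i^2\big)^{1/2}.$$
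Integrating over $\mathcal{Y}$ and using the Cauchy-Schwarz inequality we bound the left-hand side of \eqref{eq:transfer}, in absolute value, by $C'\kappa^{1/2}+C'(JR^{a+m}/|I|)^{1/2}$. This tends to $0$ because $m\leq2\leq d$ and $a<b$.

By \eqref{eq:transfer} and Lemma \ref{lem:erg},
$$\tilde\E(Q_i[Y]-q_i)^2=\Av\Var Q_i[Y]+o(1)=o(1).$$
For $f=D-Y$, \eqref{eq:centers} and $n\leq CR^d$ give
$$\Av Q_i[f]=\sum_k\langle A(f\1_{\Delta_k}),f\1_{\Delta_k}\rangle\leq\|\bar A\|\,\|f\|^2+C'n^{1/2}\|A-\bar A\|_\HS\leq CR^{-d}\|f\|^2+o(1).$$
Hence, $\tilde\E Q_i[D-Y]\leq C\eta^2+o(1)$ by \eqref{eq:approx2} and \eqref{eq:transfer}. Finally,
$$(s^2-Q_i[D])_+\leq2s\big((s-q_i^{1/2})_++|Q_i[Y]-q_i|^{1/2}+(Q_i[D-Y])^{1/2}\big).$$
Applying $\tilde\E$ and recalling \eqref{eq:centers} we arrive at \eqref{eq:qv}.

\smallskip
\noindent{\sc Step 7. Conclusion.} We estimate $\Sigma:=\E\Av g_iw_i\langle u_i,F\rangle$ in two ways. Since $\E(w_i|\F_0)=1$, we have $\tilde\E g_i=p$. The definition of $g_i$ then gives
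$$\Sigma\leq(1-\epsilon)\theta s^2p.$$
On the other hand, $|\E g_i\langle u_i,F\rangle|\leq\|\langle u_i,F\rangle\|_2\leq C$ by \eqref{eq:u2}. Thus, $w_i$ may be replaced with $w_i-1$ in $\Sigma$ at a cost of at most $C$. Write $F=\E(F|\Pi)+(F_\ast-D)+D$. The first term is $\F_0$-measurable and contributes nothing. The second is controlled by \eqref{eq:error}. For the third,
$$\E g_i(w_i-1)\langle u_i,D\rangle=\theta\sum_k\E g_ie_{i,k}w_{i,k-1}d_{i,k}^2=\theta\big(\E g_iw_iQ_i'+o(1)\big),$$
because $w_{i,k-1}=(1+o(1))w_{i,k}$ uniformly, $w_{i,k}=\E(w_i|\F_k)$ and $Q_i'\leq C'$. By \eqref{eq:qv}, $\tilde\E g_iQ_i'\geq s^2p-C\eta-o(1)$. Hence,
$$\Sigma\geq\theta(s^2p-C\eta-o(1))-C.$$
Comparing the two bounds we obtain $\epsilon s^2\limsup_{R\to\infty}p\leq C\eta$. Since neither $p$ nor $C$ depends on $\eta$, \eqref{eq:p} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
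A change of the unit of length multiplies the length of the window in \eqref{eq:window} by a constant, which is absorbed by a slight decrease of $b$. Thus, we may assume \eqref{eq:eig}.

Let $\psi$ be a bounded, radial, nonincreasing probability density vanishing outside $B_t$, and put $X_\psi:=\psi*\Xi-\rho$. This field has spectral measure $|\hat\psi|^2S$, and $X_\psi-\E(X_\psi|\Pi)$ has spectral measure $|\hat\psi|^2S_\ast$. Convolution preserves the class of nonnegative radial nonincreasing functions. Hence, for $r>t$, the function $\psi*\1_{B_r}$ is a mixture of the indicators $\1_{B_v}$ with $|v-r|\leq t$. Therefore,
\begin{equation}\label{eq:mix}
\pm\int_{B_r}X_\psi\leq\sup_{|v-r|\leq t}(\pm N^\ast(v)).
\end{equation}
Let $\phi_\delta$ be the uniform density on $B_\delta$. Under (A2), Proposition \ref{prop:lower} applies to $\pm X_{\phi_\delta}$, and $c_d\int|\hat\phi_\delta|^2|\lambda|^{-d-1}\dd S_\ast\to\sigma_\ast^2$ as $\delta\to0$. We use it with $R+1$ in place of $R$, a slightly smaller $b$ and a slightly larger $s$. Then \eqref{eq:mix} gives \eqref{eq:window}.

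Without (A2), take $X:=\sum_{j=0}^d(-1)^j\binom djX_{\psi_j}$, where $\psi_j:=\phi_\delta*\phi_{1/\delta}^{*j}$. Its spectral measure $|\hat\phi_\delta|^2|1-\hat\phi_{1/\delta}|^{2d}S$ satisfies the assumption of Proposition \ref{prop:lower}. By ergodicity, $S_\ast(\{0\})=0$, and Fatou's lemma gives
$$\liminf_{\delta\to0}c_d\int|\hat\phi_\delta|^2|1-\hat\phi_{1/\delta}|^{2d}|\lambda|^{-d-1}\dd S_\ast\geq\sigma_\ast^2.$$
By \eqref{eq:mix}, $|\int_{B_r}X|\leq2^d\sup_{|v-r|\leq\delta+d/\delta}|N^\ast(v)|$. Taking $b$ close to $1$ proves the first claim of Theorem \ref{thm:all}.

The a.s.\ statements follow because events whose probabilities tend to $1$ occur infinitely often a.s.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lsl}}

By Lemma \ref{lem:um}(b), $\Pi$ is trivial. Under (B1) we use here that determinantal processes with such kernels have a trivial tail \cite{OO,Lyons,BQS}. Hence, (A1) and (A3) hold and $\sigma_\ast=\sigma$.

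Under (B1), $\Var\Xi(f)=\rho\|f\|^2-{\rm tr}(fKfK)\leq\rho\|f\|^2$, so that $S$ is absolutely continuous. Under (B2), for smooth compactly supported $f$, the covariance of $\Xi(f)$ and $\Xi(f(\cdot-x))$ decays faster than any power of $|x|$. Therefore, $S$ has a smooth even density. Since $|\hat\1_{B_r}|\geq cr^d$ on $B_{1/r}$, the relation $\Var N(r)=o(r^d)$ forces this density to vanish at $0$. It is then $O(|\lambda|^2)$ near $0$, and $\sigma<\infty$. In both cases (A2) holds and $\Var N(r)\sim\sigma^2r^{d-1}$.

The upper bound rests on the following estimate.

\begin{lemma}\label{lem:tail}
Suppose (B1) or (B2) and fix $v,x>0$. Let $E$ be either $B_r$ or $B_{r'}\setminus B_r$ with $r<r'\leq r+1$, and let $\Var\Xi(E)\leq vr^{d-1}$. Then, uniformly in such $E$,
$$\P\{|\Xi(E)-\E\Xi(E)|>x\varphi(r)\}\leq r^{-x^2/v+o(1)}+O(r^{-d-1}),\quad r\to\infty.$$
\end{lemma}
\begin{proof}
Put $\vartheta:=\pm x\varphi(r)/(vr^{d-1})$. By Chebyshev's and Markov's inequalities, it suffices to find a centered variable $Z$ such that
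\begin{equation}\label{eq:Z}
\|\Xi(E)-\E\Xi(E)-Z\|_2=O(r^{-d}),\qquad\log\E\ee^{\vartheta Z}\leq\frac{1+o(1)}{2}\vartheta^2\Var Z+o(1).
\end{equation}
Under (B1), $\Xi(E)$ is distributed as a sum of independent indicators (Theorem 4.5.3 in \cite{HKPV}). For $Z:=\Xi(E)-\E\Xi(E)$, Lemma 5.1 in \cite{BIK} gives $\log\E\ee^{\vartheta Z}\leq\vartheta^2\ee^{|\vartheta|}\Var Z/2$, as required.

Suppose (B2). Order $\Z^d$ lexicographically and put $P_y:=\E(\cdot|\varepsilon_z,z\preceq y)-\E(\cdot|\varepsilon_z,z\prec y)$. Every centered square integrable function of $(\varepsilon_z)$ is the orthogonal sum of its projections $P_y$. Let $\psi_z=\psi_0(\cdot-z)\geq0$, $z\in\Z^d$, be a smooth partition of unity with $\psi_0$ supported by $[-1,1]^d$. Since $P_y$ annihilates the variables that do not depend on $\varepsilon_y$, (B2) gives, for all $q$,
\begin{equation}\label{eq:proj}
\|P_y\Xi(f\psi_z)\|_2\leq C_q\|f\|_{C^2}(1+|y-z|)^{-q}.
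\end{equation}

We claim that $m_y:=\sum_zP_y\Xi(\psi_z)$ vanishes. Let $f$ be smooth, radial and nonincreasing, with $\1_{B_1}\leq f\leq\1_{B_2}$, and put $f_t:=f(\cdot/t)$. By \eqref{eq:proj}, $\|P_y\Xi(f_t)-m_y\|_2\to0$ uniformly in $|y|\leq t/2$. As $\|m_y\|_2=\|m_0\|_2$, we infer $\liminf_{t\to\infty}t^{-d}\Var\Xi(f_t)\geq c\|m_0\|_2^2$. But $\Xi(f_t)$ is a mixture of the variables $N(u)$, $t\leq u\leq2t$, and so has variance $o(t^d)$. This proves the claim.

Let $\chi$ be a mollification of $\1_E$ at scale $r^{-12d}$. Then $0\leq\chi\leq1$, $\|\chi\|_{C^2}\leq r^C$, and $\chi=\1_E$ off a set $E'\subset B_{r+2}$ of volume $O(r^{-11d})$. Hence,
$$\|\Xi(\chi)-\Xi(E)\|_2^2\leq(\E\Xi(E'))^{1/2}\big(\E(N(r+2))^3\big)^{1/2}=O(r^{-4d}).$$
Put $t:=r^{1/(20d)}$. In the expansion $\Xi(\chi)-\E\Xi(\chi)=\sum_{y,z}P_y\Xi(\chi\psi_z)$ only $O(r^d)$ values of $z$ occur. We make three changes, each of which costs less than any power of $1/r$ in $L^2(\P)$.

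First, we drop the terms with $|y-z|>t$, using \eqref{eq:proj}. Second, we drop those with $||y|-r|>2t$. Indeed, for such $y$, $\chi$ is constant on the union of the supports of the remaining $\psi_z$, so that $m_y=0$ and \eqref{eq:proj} apply. Third, we replace $\Xi(\chi\psi_z)$ with $\E(\min(\Xi(\chi\psi_z),t)\,|\,\varepsilon_{z'},|z'-z|\leq t)$. This is allowed by (B2) and because $0\leq\Xi(\chi\psi_z)\leq\Xi(\psi_z)$, a variable with all moments.

The resulting variable $Z$ is a sum of $n\leq Ct^{d+1}r^{d-1}$ centered variables bounded by $t$. They admit a dependency graph with degrees less than $D:=Ct^{2d}$. By the cumulant bound for dependency graphs (Theorem 9.1.7 in \cite{FMN}), the $k$th cumulant of $Z$ is at most $n(2D)^{k-1}k^{k-2}t^k$ in absolute value. Since $Dt|\vartheta|\to0$, the cumulant series converges and
$$\big|\log\E\ee^{\vartheta Z}-\vartheta^2\Var Z/2\big|\leq CnD^2t^3|\vartheta|^3\leq Ct^{5d+4}r^{-(d-1)/2}(\log r)^{3/2}\to0.$$
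This proves \eqref{eq:Z}.
\end{proof}

Fix $\epsilon>0$. By \eqref{eq:bes1} and \eqref{eq:bes2},
$$\limsup_{r\to\infty}\sup_{r\leq r'\leq r+\delta}\frac{\Var(N(r')-N(r))}{r^{d-1}}\leq2c_d\int\frac{\min(4,\delta^2|\lambda|^2)}{|\lambda|^{d+1}}S(\dd\lambda).$$
Choose $\delta\in(0,1)$ for which the right-hand side is less than $\epsilon^2/(d+2)$, and put $r_k:=k\delta$. By Lemma \ref{lem:tail}, the probabilities $\P\{|N^\ast(r_k)|>(\sigma+\epsilon)\varphi(r_k)\}$ are summable.

Divide $[r_k,r_{k+1}]$ into $\lceil r_k^{d-1}\rceil$ equal parts. By Lemma \ref{lem:tail} again, the probability that $|N^\ast(r')-N^\ast(r_k)|>\epsilon\varphi(r_k)$ for some point $r'$ of this division is $O(k^{-2})$. On each part, $N$ is nondecreasing and $\E N$ changes by $O(1)$. Thus, the Borel-Cantelli lemma gives $\limsup_{r\to\infty}|N^\ast(r)|/\varphi(r)\leq\sigma+2\epsilon$ a.s.

Letting $\epsilon\to0$ proves the upper bounds in both claims of Theorem \ref{thm:lsl}. The lower bounds follow from \eqref{eq:main} and from \eqref{eq:window}, the latter used with $R-R^b$ in place of $R$ and $b$ close to $1$.\qed

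\section{Proofs related to the applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:dpp}]
We have
$$\Var N(r)=\Big(\rho-\int k\Big)|B_r|+\int k(z)\,|B_r\setminus(z+B_r)|\,\dd z.$$
The ratio $|B_r\setminus(z+B_r)|/r^{d-1}$ is at most $\omega_{d-1}|z|$ and tends to this value. In the first case, therefore, (B1) holds with $\sigma^2=\omega_{d-1}\int|z|k(z)\dd z$, and Theorem \ref{thm:lsl} applies. In the other cases $\Var N(r)/r^{d-1}\to\infty$ by Fatou's lemma, so that $\sigma=\infty$. The tail is still trivial, whence $\sigma_\ast=\infty$, and Theorem \ref{thm:all} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gef}]
In view of \eqref{eq:FH} it remains to check the last two parts of (B2), that is, the moments and the representation. The latter is a form of the almost independence of $\Psi$ exploited in \cite{NSV}.

Let $W$ be a complex white noise on $\mathbb{C}$. Taking $\zeta_k:=(\pi k!)^{-1/2}\int\bar w^k\ee^{-|w|^2/2}W(\dd w)$ we obtain
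\begin{equation}\label{eq:noise}
\Psi^\ast(z):=\Psi(z)\ee^{-|z|^2/2}=\pi^{-1/2}\int\ee^{-|z-w|^2/2+\ii\,{\rm Im}(z\bar w)}W(\dd w).
\end{equation}
For $a\in\mathbb{C}$, $W_a(\dd w):=\ee^{\ii\,{\rm Im}(a\bar w)}W(a+\dd w)$ is again a white noise. Substituting it in \eqref{eq:noise} produces $\ee^{-\ii\,{\rm Im}(z\bar a)}\Psi^\ast(z+a)$, which amounts to a translation of the zeros. For $a,a'\in(2\pi)^{1/2}\Z^2$, we have $(W_a)_{a'}=\ee^{\ii\,{\rm Im}(a\bar a')}W_{a+a'}=W_{a+a'}$. Thus, the zero set is an equivariant function of the independent identically distributed restrictions of $W_a$, $a\in(2\pi)^{1/2}\Z^2$, to a fundamental cell of this lattice.

For a compactly supported $f\in C^2$,
$$\Xi(f)=\frac1\pi\int f+\frac1{2\pi}\int\Delta f\,\log|\Psi^\ast|.$$
Each $\Psi^\ast(z)$ is a standard complex Gaussian variable, so that $\Xi(f)$, and hence $N(1)$, has all moments.

Let $\Psi_t^\ast$ be obtained by restricting the integral in \eqref{eq:noise} to $|w|\leq t$. For $z$ in a bounded set and large $t$, $\E|\Psi^\ast(z)-\Psi_t^\ast(z)|^2\leq\ee^{-t^2/2}$ and $\E|\Psi_t^\ast(z)|^{-1}\leq C$. The inequality
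$$\big|\log|x|-\log|y|\big|\leq4|x-y|^{1/4}(|x|^{-1/4}+|y|^{-1/4})$$
and H\"older's inequality give $\|\log|\Psi^\ast(z)|-\log|\Psi^\ast_t(z)|\|_2\leq C\ee^{-t^2/16}$. This verifies (B2), and Theorem \ref{thm:lsl} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coulomb}]
Divide $[0,1)^d$ into $k^d$ equal cubes and let $\alpha$ record which of them are occupied. Under the Poisson law, a value of $\alpha_{[0,L)^d}$ with $j$ occupied cubes has probability at most $k^{-dj}$. Under $\P$, the mean of $j$ is at least $p_0L^d$, where $p_0:=\P\{\Xi([0,1)^d)>0\}>0$. The Kullback-Leibler divergence does not increase when we pass to $\alpha_{[0,L)^d}$. Hence, for large $L$,
$$p_0L^dd\log k-H(\alpha_{[0,L)^d})\leq CL^d$$
with $C$ independent of $k$. Thus, $h(\alpha)>0$ for large $k$, and Theorem \ref{thm:all} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
By the variational principle, the hull carries a $\Z^d$-invariant ergodic probability measure $\P_0$ of positive entropy. The measure $\P:=\int_{[0,1)^d}\P_0\circ T_x^{-1}\dd x$ is stationary and ergodic. All measures $\P_0\circ T_x^{-1}$ have the same entropy. Concavity of $H$ and monotone convergence along an increasing generating sequence of finite partitions then show that $\P$ satisfies (A3). Uniform discreteness secures the moment condition in (A1).

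Let $d(R)$ be the supremum in the statement. Passing to vague limits shows that every element of the hull satisfies $|N(r)-\rho'|B_r||\leq d(R)$ for all $r<R$. If $\rho'$ differs from the intensity $\rho$ of $\P$, taking expectations gives $d(R)\geq|\rho-\rho'||B_R|$. If $\rho'=\rho$, the claim follows from Theorem \ref{thm:all} with $R/3$ in place of $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} K. Alishahi and M. Zamani, The spherical ensemble and uniform distribution of points on the sphere. Electron. J. Probab. \textbf{20} (2015), no. 23.

\bibitem{Beck84} J. Beck, Some upper bounds in the theory of irregularities of distribution. Acta Arith. \textbf{43} (1984), 115--130.

\bibitem{Beck87} J. Beck, Irregularities of distribution. I. Acta Math. \textbf{159} (1987), 1--49.

\bibitem{BEG} C. Beltr\'an, U. Etayo, G. Gigante, P. R. L\'opez-G\'omez and R. W. Matzke, Discrepancy of determinantal point processes on compact, connected two-point homogeneous spaces. arXiv:2605.22295.

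\bibitem{Bj} M. Bj\"orklund, Randomized spectral inference for hyperuniformity. arXiv:2609.27961.

\bibitem{BQS} A. I. Bufetov, Y. Qiu and A. Shamov, Kernels of conditional determinantal measures and the Lyons-Peres completeness conjecture. J. Eur. Math. Soc. \textbf{23} (2021), 1477--1519.

\bibitem{BIK} D. Buraczewski, A. Iksanov and V. Kotelnikova, Laws of the iterated and single logarithm for sums of independent indicators, with applications to the Ginibre point process and Karlin's occupancy scheme. arXiv:2306.15027.

\bibitem{Conze} J.-P. Conze, Entropie d'un groupe ab\'elien de transformations. Z. Wahrsch. Verw. Gebiete \textbf{25} (1972), 11--30.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones, An introduction to the theory of point processes. Vol. I, 2nd edition. Springer, 2003.

\bibitem{Dan} A. I. Danilenko, Entropy theory from the orbital point of view. Monatsh. Math. \textbf{134} (2001), 121--141.

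\bibitem{FL} M. Fenzl and G. Lambert, Precise deviations for disk counting statistics of invariant determinantal processes. arXiv:2003.07776.

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, Mod-$\phi$ convergence: normality zones and precise deviations. Springer, 2016.

\bibitem{FH} P. J. Forrester and G. Honner, Exact statistical properties of the zeros of complex random polynomials. J. Phys. A \textbf{32} (1999), 2961--2981.

\bibitem{Gordin} M. I. Gordin, The central limit theorem for stationary processes. Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem{Halasz} G. Hal\'asz, On Roth's method in the theory of irregularities of point distributions. In: Recent progress in analytic number theory, Vol. 2, 79--94. Academic Press, 1981.

\bibitem{HP} D. Holcomb and E. Paquette, The maximum deviation of the ${\rm Sine}_\beta$ counting process. Electron. Commun. Probab. \textbf{23} (2018), no. 58.

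\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, Zeros of Gaussian analytic functions and determinantal point processes. American Mathematical Society, 2009.

\bibitem{Krebs} J. Krebs, On the law of the iterated logarithm and strong invariance principles in stochastic geometry. arXiv:2002.09764.

\bibitem{Lai} T. L. Lai, Limit theorems for delayed sums. Ann. Probab. \textbf{2} (1974), 432--440.

\bibitem{LS} T. Lebl\'e and S. Serfaty, Large deviation principle for empirical fields of Log and Riesz gases. Invent. Math. \textbf{210} (2017), 645--757.

\bibitem{Lyons} R. Lyons, A note on tail triviality for determinantal point processes. Electron. Commun. Probab. \textbf{23} (2018), no. 72.

\bibitem{MY} Ph. A. Martin and T. Yalcin, The charge fluctuations in classical Coulomb systems. J. Stat. Phys. \textbf{22} (1980), 435--463.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, The Jancovici-Lebowitz-Manificat law for large fluctuations of random complex zeroes. Comm. Math. Phys. \textbf{284} (2008), 833--865.

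\bibitem{OW} D. S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups. J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{OO} H. Osada and S. Osada, Discrete approximations of determinantal point processes on continuous spaces: tree representations and tail triviality. J. Stat. Phys. \textbf{170} (2018), 421--435.

\bibitem{PW} M. Peligrad and W. B. Wu, Central limit theorem for Fourier transforms of stationary processes. Ann. Probab. \textbf{38} (2010), 2009--2022.

\bibitem{RW} D. J. Rudolph and B. Weiss, Entropy and mixing for amenable group actions. Ann. of Math. \textbf{151} (2000), 1119--1150.

\bibitem{TS} S. Torquato and F. H. Stillinger, Local density fluctuations, hyperuniformity, and order metrics. Phys. Rev. E \textbf{68} (2003), 041113.

\end{thebibliography}

\end{document}
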